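\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf Cycle spaces of\\[3mm] locally conformally K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A locally conformally K\"ahler (LCK) manifold has a covering with a K\"ahler form which the deck transformations multiply by constants. We show that the Fujiki--Lieberman compactness theorem for cycle spaces does not extend to compact LCK manifolds. In every dimension $n\geq 3$ it fails for $p$-cycles whenever $1\leq p\leq n-2$, and this range is optimal. For $n\geq 4$, a component of the cycle space may have no compactification at all, and the cycles of a non-compact component may cover a dense open set. In the positive direction, if the Lee form is exact on a submanifold, then each component containing this submanifold is compact, unless all its cycles lie in a fixed pluripolar set.
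\end{abstract}

\section{Introduction and statement of results}

A Hermitian form $\omega$ on a connected complex manifold $X$ is {\em locally conformally K\"ahler} (LCK) if
$$d\omega=\theta\wedge\omega,\qquad d\theta=0.$$
One calls $\theta$ the Lee form. Let $\tilde X$ be the smallest covering on which $\theta=d\varphi$ is exact. Then $\Omega=e^{-\varphi}\omega$ is a K\"ahler form on $\tilde X$, and each deck transformation multiplies it by a positive constant. Hopf manifolds and many Kato manifolds are LCK; see \cite{book}.

Let $X$ be a compact Hermitian manifold of dimension $n$. Its {\em Barlet space} $\cB_p(X)$ parametrizes the non-zero effective $p$-dimensional analytic cycles (\cite{ba,bm}). A component of $\cB_p(X)$ is compact exactly when the function
$$\Vol(Z)=\int_Z\omega^p$$
is bounded on it. If $\omega$ is K\"ahler, $\Vol$ is locally constant, and all components are compact. This theorem of Fujiki \cite{f1} and Lieberman \cite{li} underlies much of the theory of automorphisms and meromorphic quotients of K\"ahler manifolds.

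Compactness holds on every compact complex manifold when $p=n-1$ (\cite{f2}), and trivially when $p=0$ or $n$. In particular it holds on surfaces, where it is one of the tools in \cite{ovv}. In general it fails, the classical examples being twistor lines. It is natural to ask whether it holds on LCK manifolds, whose coverings are K\"ahler. To our knowledge, this has remained open.

We answer the question in the negative.

\bigskip

\noindent{\bf Theorem 1.} {\em Let $n\geq 3$.
\begin{enumerate}
\item[{\bf 1)}] There is a compact LCK $n$-fold $X$ such that $\cB_p(X)$ has a non-compact irreducible component, with smooth general member, for every $1\leq p\leq n-2$. If $n=3$, then $\cB_1(X)$ has a connected component isomorphic to $\C$.
\item[{\bf 2)}] If $n\geq 4$, then for the same $X$ some irreducible component of $\cB_1(X)$ is not isomorphic to an open subset of any compact complex space.
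\item[{\bf 3)}] If $n\geq 4$, there is a compact LCK $n$-fold $X$ such that, for every $2\leq p\leq n-2$, the cycles of some non-compact irreducible component of $\cB_p(X)$ cover a dense open subset of $X$.
\end{enumerate}}

By the results recalled above, the ranges of $n$ and $p$ in {\bf 1)} cannot be enlarged. We do not know whether {\bf 3)} can occur for $p=1$.

Our starting point is the ``lemma on fibrations'' of Ornea, Parton and Vuletescu \cite{opv}. Its proof rests on the observation that compact submanifolds moving in $\tilde X$ have constant K\"ahler volume, whereas deck transformations rescale this volume. In \cite{opv} the parameter space is compact, and the outcome is a contradiction. Without compactness one possibility remains: the submanifolds may stretch through more and more fundamental domains, towards the end where $\Omega$ is small. Part {\bf 1)} realizes this possibility. The same observation shows that it can only happen inside a small set.

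\bigskip

\noindent{\bf Theorem 2.} {\em Every compact LCK manifold $X$ of dimension at least $2$ contains a locally pluripolar set $P$ with the following property. Let $S$ be an irreducible component of $\cB_p(X)$, $p\geq 1$. Assume that one member of $S$ is a connected submanifold on which the Lee form is exact. Then $S$ is compact, or all cycles of $S$ are contained in $P$.}

\bigskip

The Lee form is exact on simply connected submanifolds and, by \cite{va}, on submanifolds of K\"ahler type of dimension at least $2$. Part {\bf 3)} of Theorem 1 shows that the assumption on $S$ cannot be dropped. The proof of Theorem 2 uses the pseudoeffectivity of $d^c\theta$, conjectured by Ornea and Verbitsky \cite{ov} and recently proved by Pan, Sheng and You \cite{psy} (see also \cite{go}). Theorem 1 does not depend on it.

Theorem 1 carries over to Douady spaces:

\bigskip

\noindent{\bf Corollary 1.} {\em In every dimension $n\geq 3$ there is a compact LCK manifold whose Douady space has a non-compact irreducible component.}

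\bigskip

The three-dimensional example also shows that $P$ cannot be chosen analytic:

\bigskip

\noindent{\bf Corollary 2.} {\em There is a compact LCK threefold with a holomorphic family of disjoint smooth rational curves, parametrized by $\C$, whose union lies in no proper analytic subset.}

\bigskip

The closest earlier work concerns {\em relative} cycle spaces. Dloussky and Teleman \cite{dt} discovered that the area of exceptional curves can explode in a family of class VII surfaces, while their lifts to the covering converge to infinite chains. Fujiki and Pontecorvo \cite{fp} found unbounded families of divisors in families of twistor spaces. The explosion in our examples is of the Dloussky--Teleman kind. What we add is a way to produce it inside a single compact manifold with an LCK metric. The manifolds come from Kato's construction \cite{ka}, and their metrics from Brunella's argument \cite{br}, extended to all dimensions in \cite{iopr}.

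\section{Proof of the Theorems}

We first describe the manifolds. Consider a polynomial map $F:\C^n\to\C^n$ which vanishes to order at least $2$ at the origin and factors as
\begin{equation}\label{kato}
F=\pi\circ\sigma,\qquad \sigma:\C^n\to Y,\quad \pi:Y\to\C^n.
\end{equation}
Here $Y$ is a smooth quasi-projective variety, $\pi$ is a projective morphism which is an isomorphism over $\C^n\setminus\{0\}$, and $\sigma$ is an open embedding. Let $B=\{|z|<r\}$, with $r\leq 1/2$ so small that $|F(z)|\leq |z|/2$ near $\overline B$. Put
$$\hat B=\pi^{-1}(B),\qquad W=\pi^{-1}(\overline B)\setminus\sigma(B),\qquad o=\sigma(0),\qquad N=\pi^{-1}(0)\setminus\{o\}.$$
The {\em Kato manifold} $X$ is obtained from $W$ by gluing the outer boundary $\partial B$ to the inner boundary $\sigma(\partial B)$ by means of $\sigma$. It has an infinite cyclic covering $\tilde X=\bigcup_{j\in\Z}W_j$, in which the $W_j$ are copies of $W$ and the outer boundary of $W_{j+1}$ is the inner boundary of $W_j$. Let $\gamma$ be the deck transformation taking $W_j$ to $W_{j+1}$. For small $r$, there is a K\"ahler form $\Omega$ on $\tilde X$ with
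$$\gamma^*\Omega=\lambda\Omega,\qquad 0<\lambda<1$$
(Appendix, {\bf A}). We fix a corresponding LCK form $\omega$ on $X$.

Let $R=\sigma\circ\pi$. This map contracts $\pi^{-1}(0)$ to the fixed point $o$ and is injective elsewhere. The maps $R^j:W_j\to Y$, $j\geq 0$, glue to a holomorphic map $\kappa$ with $\kappa\circ\gamma=R\circ\kappa$. The sets $R^k(\hat B)$ shrink to $o$. Hence for $a\in\hat B\setminus\{o\}$ there is a largest $k\geq 0$ with $a\in R^k(\hat B)$, which we call the {\em depth} of $a$. The point $a$ has exactly one preimage under $\kappa$, and it lies in $W_k$. Inverting $\kappa$, we get an open embedding $\iota$ and, after projection, a local biholomorphism $q$:
$$\iota:\hat B\setminus\{o\}\to\tilde X,\qquad q:\hat B\setminus\{o\}\to X.$$
The points of depth greater than $k$ form the open set $\sigma(F^k(B))\setminus\{o\}$. Moreover, $q\circ R=q$ outside $\pi^{-1}(0)$.

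The following ``lemma on depth'' is our version of the volume argument of \cite{opv}.

\bigskip

\noindent{\bf Lemma.} {\em The map $q$ is injective on $N$. Let $Z\subset N$ be a compact connected submanifold of dimension $p\geq 1$, and let $d(Z)$ be the largest depth of its points. Then
$$C^{-1}d(Z)\ \leq\ \Vol(q(Z))\ \leq\ C\lambda^{-p\,d(Z)}\int_{\iota(Z)}\Omega^p,$$
with $C$ independent of $Z$. In particular, on any subset of a connected smooth family of such submanifolds, $\Vol(q(Z))$ is bounded if and only if $d(Z)$ is bounded.}

\medskip

\noindent{\bf Proof.} Suppose $\gamma^j\iota(a)=\iota(a')$ with $a,a'\in N$ and $j\geq 1$. Applying $\kappa$ gives $a'=R^j(a)=o$, which is absurd. So $q$ is injective on $N$, and $\Vol(q(Z))$ is the volume of $\iota(Z)$ for the pull-back of $\omega$.

Write $d=d(Z)$. The ball $\sigma(B)$ cannot contain $Z$, so $\iota(Z)$ meets $W_0$. It also meets $W_d$ and is connected. Hence it meets each of the spheres $W_{j-1}\cap W_j$, $1\leq j\leq d$. The mutual $\omega$-distances of these spheres are bounded below by a positive constant. By Lelong's inequality, an analytic set has a definite amount of volume in a ball of fixed radius centered on it, uniformly because $X$ is compact. This gives the first inequality.

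The second one holds because $\omega$ is at most a constant times $\lambda^{-d}\Omega$ on $W_0\cup\dots\cup W_d$. Finally, $\Omega$ is closed, so $\int_{\iota(Z)}\Omega^p$ is constant in a connected family. \eop

\bigskip

\noindent{\bf Proof of Theorem 1.} We use the standard facts on cycles recalled in the Appendix, {\bf C}.

For {\bf 1)} and {\bf 2)}, let $Y$ be obtained by blowing up the origin of $\C^n$, and then the smooth quadric
$$Q=\{z_1z_n=z_2^2+\dots+z_{n-1}^2\}$$
in the exceptional divisor $\PP^{n-1}$. Write $z=(x,y,w)\in\C\times\C^{n-2}\times\C$, and let $y\cdot y$ be the sum of the squares of the coordinates of $y$. The first blow-up has the chart $(\xi,y,w)\mapsto(\xi,\xi y,\xi w)$, in which $Q=\{\xi=0,\ w=y\cdot y\}$. The second one has the chart $\sigma$ given by $\xi=x(w-y\cdot y)$. Thus
$$F(x,y,w)=x\,(w-y\cdot y)\,(1,y,w)$$
is of the form \eqref{kato}. Let $X$ be its Kato manifold.

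The second exceptional divisor is a $\PP^1$-bundle $\tau:E\to Q$. In the chart $\sigma$ we have $E=\{w=y\cdot y\}$ and $\tau(x,y,w)=y$, where $y$ is used as an affine coordinate on $Q$. In particular $\tau(o)=0$. The fibers $Z_\eta=\tau^{-1}(\eta)$, for $\eta\in Q\setminus\{0\}$, lie in $N$. We estimate their depth.

Write $F^j(z)=(x_j,y_j,w_j)$ and $M_j=x_1\cdots x_j$, with $M_0=1$. Then
\begin{equation}\label{it}
y_j=M_jy,\qquad w_j=M_jw,\qquad w_j-y_j\cdot y_j=M_j(w-M_j\,y\cdot y).
\end{equation}
Consequently, at a point where $w=M_k\,y\cdot y$, we have
\begin{equation}\label{rec}
x_{j+1}=-x_jM_j^2\,(1-x_{j+1}\cdots x_k)\;y\cdot y,\qquad 0\leq j<k.
\end{equation}
We deduce two facts.
\begin{enumerate}
\item[(a)] If $e\in\C^{n-2}$ and $e\cdot e\neq 0$, then $d(Z_{ce})\to\infty$ as $c\to 0$ in $\C^*$.
\item[(b)] If $\eta\in\C^{n-2}\setminus\{0\}$ and $d(Z_\eta)>k\geq 1$, then $|\eta|\leq\eps(\eta)^k$, where $\eps(\eta)=|\eta\cdot\eta|/|\eta|^2$.
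\end{enumerate}

For (a), fix $k$ and work in the three-dimensional subspace $y=se$, $s\in\C$. There the equation $w=M_k\,y\cdot y$ defines a smooth germ of surface $D_k$ at the origin, with coordinates $(x,s)$. By \eqref{rec} and induction, each of $x_0,\dots,x_k$ restricts on $D_k$ to a unit times a monomial in $x$ and $s$. So $M_ks$ is a non-constant function on $D_k$ vanishing at the origin, and it takes every sufficiently small value $c\neq 0$. If $M_ks=c$ at $z\in D_k\cap B$, then \eqref{it} shows that $\sigma(F^k(z))\in Z_{ce}$. Hence $d(Z_{ce})>k$.

For (b), choose $z\in B$ with $\sigma(F^k(z))\in Z_\eta$. Then $M_ky=\eta\neq0$, and \eqref{it} gives $w=M_k\,y\cdot y$. As $y$ is proportional to $\eta$, we have $|y\cdot y|\leq\eps(\eta)$. Since all $|x_j|\leq 1/2$, formula \eqref{rec} yields $|x_{j+1}|\leq\eps(\eta)$ for $j<k$. Therefore $|\eta|\leq|M_k|\leq\eps(\eta)^k$.

\medskip

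To prove {\bf 1)}, choose a compact connected submanifold $V\subset Q$ of dimension $p-1$: a point, or a general linear section. Note that $p-1<\dim Q$. The connected group $SO(n,\C)$ acts transitively on $Q$, so the elements $g$ with $0\notin gV$ form a connected dense open subset. Over it, the submanifolds $q(\tau^{-1}(gV))$ form a holomorphic family. This family lies in an irreducible component of $\cB_p(X)$.

For each $k$, the set $\{\eta\in Q\setminus\{0\}: d(Z_\eta)>k\}$ is open, and it is non-empty by (a). The elements $g$ such that $gV$ meets it form a non-empty open set, so one of them satisfies $0\notin gV$. By the Lemma, the volume is unbounded on our family. Hence the component is not compact.

Now take $p=1$. The curves $q(Z_\eta)$ are pairwise disjoint, with normal bundle ${\mathcal O}^{\oplus(n-2)}\oplus{\mathcal O}(-1)$. So $\cB_1(X)$ is smooth of dimension $n-2$ at these points, and $\eta\mapsto q(Z_\eta)$ identifies $Q\setminus\{0\}$ with an open subset of $\cB_1(X)$. If $n=3$, then $Q\setminus\{0\}\cong\C$. This subset is then also closed, since the volume tends to infinity as $\eta\to0$, by (a).

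\medskip

To prove {\bf 2)}, let $S$ be the irreducible component containing $Q\setminus\{0\}$. Suppose that $S$ is open in a compact complex space $\overline S$, which we may assume reduced and irreducible. Let $\hat S\to\overline S$ be a resolution which is an isomorphism over $Q\setminus\{0\}$, and put $K=\hat S\setminus(Q\setminus\{0\})$.

The set $U=K\cup\{0<|\eta|<1\}$ is a connected, strongly pseudoconvex manifold of dimension $n-2\geq 2$. By the Hartogs theorem on its Remmert reduction, the coordinates $\eta$ extend holomorphically to $U$. They vanish on $\partial K$, hence on $K$ by the maximum principle. So $K=\{\eta=0\}$ is a proper analytic subset of $U$. After further blow-ups over $K$, we may assume that the direction map $[\eta]:U\to\PP^{n-3}$ is holomorphic.

Let $A\subset K$ be the preimage of $\overline S\setminus S$. It is compact. If $e\cdot e\neq0$, then by (a) and the Lemma every limit point in $\hat S$ of the points $ce$, $c\to0$, belongs to $A$. So the image of $A$ under $[\eta]$ is dense, and thus equals $\PP^{n-3}$. Since $n\geq4$, some point $a\in A$ has an isotropic direction, that is, one on which $\eps$ vanishes.

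Take a holomorphic arc $a(t)$ with $a(0)=a$, not contained in $K$. Along it we have $|\eta|\geq C^{-1}|t|^m$ for some $m$, and $\eps(\eta)\leq C|t|$. By (b) with $k=m+1$, the depth of the corresponding curves is at most $m+1$ for small $t\neq0$. By the Lemma their volumes are bounded, so they stay in a compact subset of $S$. This contradicts $a\in A$.

\medskip

We turn to {\bf 3)}. Use scalar coordinates $z=(x,y,w,v,u_1,\dots,u_{n-4})$ and put
$$F(z)=x\,(w^2-y^4)\,\bigl(1,\ y,\ w,\ (w-y^2)^2v,\ u_1,\dots,u_{n-4}\bigr).$$
Let $s=z_1(z_1^2z_3^2-z_2^4)$. Then $s\circ F=x^5(w^2-y^4)^6$ vanishes exactly on $F^{-1}(0)$. Solving successively for $y,w,x,v,u_i$, one sees that $F$ maps $\{s\circ F\neq0\}$ isomorphically onto $\{s\neq0\}$. By the Appendix, {\bf B}, the map $F$ is of the form \eqref{kato}. Let $X$ be its Kato manifold.

Fix $p$ and put $m=n-2-p$. The rational functions
$$c=w/y,\qquad b_i=u_i/y\quad(1\leq i\leq m)$$
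are $F$-invariant. Their pull-backs to $W$ are therefore compatible with the gluing, and define meromorphic functions on $X$. Let $X'\subset X\times\C^*$ be the part of the graph of $c$ lying over $\C^*$. It is irreducible, and proper over $\C^*$.

Let $y_k$ be the second coordinate of $F^k(z)$; it depends only on $(x,y,w)$. As $|y_k|\leq2^{-k}|z|$, the products
$$\Pi_\pm(z,c)=\prod_{k\geq0}\Bigl(1\pm\frac{y_k}{c}\Bigr)$$
are holomorphic for $z$ near $\overline B$ and $c\in\C^*$. They equal $1$ when $y=0$. On the hypersurface $w=cy$, composition with $F$ multiplies $v/(xy)$ by $(c-y)/(c+y)$, and it multiplies $\Pi_-/\Pi_+$ by the inverse factor. Hence
$$\Psi=\frac{v}{xy}\cdot\frac{\Pi_-}{\Pi_+}$$
defines a meromorphic function on $X'$.

The graph of $(b_1,\dots,b_m,\Psi)$ over $X'$ is an irreducible $n$-dimensional analytic subset of $X\times T$, where $T=\C^*\times(\PP^1)^{m+1}$. It maps onto $T$, because $c,b_i,\Psi$ are independent. Over the complement $T_0$ of a proper analytic subset, its fibers $Z_{c,b,a}$ form an analytic family of $p$-cycles of $X$. They cover a dense open subset of $X$, and they lie in one irreducible component of $\cB_p(X)$. It remains to show that their volume is unbounded.

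Fix a polydisc $\Delta$ of radius $\delta$, centered at a point $(x^0,0,\dots,0)$ with $|x^0|>\delta$, such that $\overline\Delta\subset B\setminus F(\overline B)$. It embeds in $W$, hence in $X$. Let $L$ be any positive integer. For $w=0$, each $y_k$ is, up to sign, a monomial in $x,y$ divisible by $y$. By Rouch\'e's theorem, for all sufficiently small $c\neq0$ and all $|x-x^0|\leq\delta$, each of the equations
$$y_k(x,y,cy)=-c,\qquad 0\leq k<L,$$
has a solution with $|y|<\delta$. The non-zero terms of the sequence $|y_j|$ are strictly decreasing. So these $L$ solutions are distinct, and $\Pi_-$ does not vanish at any of them. Thus the non-constant meromorphic function
$$H_x(y)=xy\,\frac{\Pi_+}{\Pi_-}\Big|_{w=cy}$$
has at least $L$ zeros in $0<|y|<\delta$.

Choose such a $c$ with $|c|<1$, and $b$ with all $|b_i|<1$, so that $(c,b,a)\in T_0$ for all but finitely many $a$. For fixed $x$ and $v\neq0$, the equation $H_x(y)=v/a$ has at least $L$ solutions near these zeros once $|a|$ is large. Each solution gives a point of $Z_{c,b,a}$. Consider the projection of $Z_{c,b,a}\cap\Delta$ to the $p$-dimensional polydisc with coordinates $(x,v,u_{m+1},\dots,u_{n-4})$. We have shown that every point with $v\neq 0$ has at least $L$ preimages when $|a|$ is large enough. By Fatou's lemma,
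$$\liminf_{a\to\infty}\Vol(Z_{c,b,a})\geq C^{-1}L,$$
where $C$ depends only on $\Delta$ and $\omega$. Since $L$ is arbitrary, the proof is complete. \eop

\bigskip

\noindent{\bf Proof of Theorem 2.} Put $d^c=i(\overline\partial-\partial)$. By \cite[Corollary 3.6]{psy}, on a compact LCK manifold of dimension at least $2$ the Bott--Chern class of $d^c\theta$ contains a positive current. In other words, there is a quasi-plurisubharmonic function $\psi\leq0$ on $X$ with $d^c\theta+dd^c\psi\geq0$. On $\tilde X$ we have $d^c\theta=-dd^c\varphi$, so $\psi-\varphi$ is plurisubharmonic. We take $P=\{\psi=-\infty\}$.

Let $S_0$ be the set of smooth points of $S$ which represent submanifolds. It is Zariski open, non-empty and connected. By Ehresmann's theorem, all its members are connected and $\theta$ is exact on them. Define
$$\mu(Z)=-\log\int_Ze^{-p\psi}\omega^p\ \in[-\infty,\infty),\qquad Z\in S_0.$$

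Over a small ball in $S_0$, the family lifts to a holomorphic family of compact submanifolds $\tilde Z\subset\tilde X$. The function $\psi-\varphi$ has a constant value $h(Z)$ on each $\tilde Z$. Evaluating along a local section, we see that $h$ is plurisubharmonic or identically $-\infty$. Since $\omega=e^\varphi\Omega$,
$$\mu(Z)=p\,h(Z)-\log\int_{\tilde Z}\Omega^p.$$
The last integral does not vary with $Z$, because $\Omega$ is closed. Hence $\mu$ is plurisubharmonic on $S_0$, or identically $-\infty$.

In the first case, we use the inequality
$$\mu\leq-\log\Vol,$$
which follows from $\psi\leq0$. It shows that $\mu$ extends to a plurisubharmonic function on a resolution $\hat S$ of $S$, and the extension satisfies the same inequality. The sets $\{\mu\geq t\}\subset\hat S$ are therefore compact. So $\mu$ attains its maximum and is a finite constant. Then $\Vol$ is bounded, and $S$ is compact.

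In the second case, all members of $S_0$ lie in $P$. The incidence variety $\{(Z,x):x\in Z\}\subset S\times X$ is irreducible, being the closure of its part over $S_0$. The pull-back of $\psi$ to a resolution of this variety equals $-\infty$ on a non-empty open set, hence everywhere. So all cycles of $S$ lie in $P$. \eop

\bigskip

\noindent{\bf Proof of Corollary 1.} The curves $q(Z_\eta)$ of Theorem 1 lie in one irreducible component of the Douady space. The volume is continuous on this component, and it is unbounded. \eop

\bigskip

\noindent{\bf Proof of Corollary 2.} Take $n=3$ and $e=1$ in the first example. Suppose that a proper analytic subset $A\subset X$ contains all the curves $q(Z_\eta)$. Identify $B\setminus\{0\}$ with $\hat B\setminus\pi^{-1}(0)$. By the Remmert--Stein theorem, the two-dimensional part of $q^{-1}(A)\cap(B\setminus\{0\})$ extends to an analytic surface $A'\subset B$.

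For a general point $z$ of the germ $D_k$, the point $q(z)=q(\sigma(F^k(z)))$ lies on one of our curves. Hence $A'$ contains every $D_k$. These germs are pairwise distinct: for $j<k$, the function $w-M_jy^2$ restricts on $D_k$ to a unit times $M_jy^2$, which is not identically zero. So $A'$ has infinitely many branches at the origin, which is impossible. \eop

\section{Appendix on Kato manifolds and cycle spaces}

\noindent{\bf A.} We recall the construction of $\Omega$, due to Brunella (\cite{br}, \cite{iopr}), in the situation \eqref{kato}. Let $\alpha$ be a K\"ahler form on $Y$. Near the origin, write $\sigma^*\alpha=dd^c\rho$ with $\rho$ comparable to $|z|^2$. Write also $\pi_*\alpha=dd^c\rho'$, where $\rho'$ is smooth and strictly plurisubharmonic on $\C^n\setminus\{0\}$.

Put $r'=r^{3/2}$. For small $r$ we have $F(\overline B)\subset\{|z|<r'\}$, and there is a number $t$ with
$$\max_{|z|=r'}\rho<t<\min_{|z|=r}\rho.$$
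For small $\lambda>0$, the function $\lambda^{-1}(\rho-t)$ is less than $\rho'-1$ near $|z|=r'$ and greater than $\rho'+1$ near $|z|=r$. Over the shell $r'\leq|z|\leq r$, replace $\alpha$ by $dd^c$ of a regularized maximum of $\rho'$ and $\lambda^{-1}(\rho-t)$. The resulting K\"ahler form $\alpha'$ equals $\lambda^{-1}dd^c\rho$ near the outer boundary of $W$, and $\sigma^*\alpha'=dd^c\rho$ near $\overline B$. So the forms $\lambda^j\alpha'$ on $W_j$ glue to a K\"ahler form $\Omega$ with $\gamma^*\Omega=\lambda\Omega$.

\medskip

\noindent{\bf B.} Let $F:\C^n\to\C^n$ be a polynomial map with $F(0)=0$. Suppose that $s$ is a polynomial such that $\{s\circ F=0\}=F^{-1}(0)$ and $F$ maps $\{s\circ F\neq0\}$ isomorphically onto $\{s\neq0\}$. Then $F$ factors as in \eqref{kato}.

Indeed, after replacing $s$ by a power, we can write $F^{-1}=(a_1/s,\dots,a_n/s)$ with polynomials $a_i$. Let $\mathfrak m$ be the ideal of the origin. By the Nullstellensatz, $F^*\mathfrak m^l\subset(s\circ F)$ for some $l$. The blow-up of the ideal
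$$I=(s,a_1,\dots,a_n)+\mathfrak m^l$$
is an isomorphism over $\C^n\setminus\{0\}$. Its affine chart on which $s$ generates $I$ has coordinate ring $\C[z][I/s]$. The map $F^*$ identifies this ring with the polynomial ring of the source, since it takes $I/s$ to polynomials and the $a_i/s$ to the coordinates. This gives the open embedding $\sigma$. For $Y$ we take a projective resolution of the blow-up which is an isomorphism over its smooth locus.

\medskip

\noindent{\bf C.} We have used the following properties of cycles on a compact Hermitian manifold (see \cite{ba,bm,f1}).
\begin{itemize}
\item The function $\Vol$ is positive and continuous on $\cB_p(X)$. Its sublevel sets are compact, by Bishop's theorem.
\item There is a natural holomorphic map from the reduced Douady space of $p$-dimensional subspaces to $\cB_p(X)$. The submanifolds, counted with multiplicity one, form a Zariski open subset of $\cB_p(X)$. Near a submanifold the two spaces are isomorphic and the universal family is smooth.
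\item Let $T$ be a connected manifold, and let $G\subset X\times T$ be an irreducible analytic subset mapping onto $T$. Outside a proper analytic subset of $T$, the fibers of $G$ form an analytic family of cycles.
\end{itemize}

\end{document}
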